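\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\Sos}{\textsf{SOS}}
\newcommand{\Sol}{\textsf{Sol}}
\newcommand{\I}{\texttt{I}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb E}
\newcommand{\zQ}{\mathbb Q}
\newcommand{\zR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
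\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\let\Gm=\Gamma

\title{Exact Theta Bodies of CSP-based Ideals:\\ A Dichotomy and a Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz asked for which ideals every linear inequality valid on the variety has a sum-of-squares certificate of bounded degree. Bulatov and Rafiey posed this question for the ideals of Constraint Satisfaction Problems over a fixed constraint language. We answer their question over every finite domain: bounded degree suffices if and only if the language has a random cyclic polymorphism that equals the arithmetic mean in expectation. Moreover, the hierarchy collapses. In indicator variables, if some theta body is exact for all instances, then the first one is.

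This follows from a dichotomy for every constraint language, finite or infinite, together with any finite set of cost functions. In one case the first theta body is exact, and every optimum is given by a linear program with $O(n^2)$ inequalities that depends only on the projections of the solution set onto pairs of variables. In the other case theta bodies of level $\Omega(n)$ are necessary, and some instances have no semidefinite formulation of size less than $2^{\Omega(n^{1/13})}$. The first case contains every language with a cyclic fractional polymorphism, and also languages whose feasibility problem is NP-hard.
\end{abstract}

\section{Introduction}

\paragraph{Theta bodies.}
Let $S\subseteq\zR^n$ be finite and let $\I$ be its vanishing ideal. The ideal is called \emph{$(1,k)$-\Sos} if every affine function that is nonnegative on $S$ is, modulo $\I$, a sum of squares of polynomials of degree at most $k$. Lov\'asz \cite{Lov03} asked which ideals have this property. Gouveia, Parrilo and Thomas \cite{GPT10} gave the question a geometric form. They introduced a decreasing sequence of semidefinite relaxations $TH_k(\I)$ of $\conv(S)$, the \emph{theta bodies}, and proved that $\I$ is $(1,k)$-\Sos\ exactly when $TH_k(\I)=\conv(S)$. For $k=1$ they showed that this happens exactly when $S$ is \emph{2-level}, meaning that each facet-defining function takes two values on $S$. For larger $k$ there are results on particular families, such as cuts and matroids \cite{GLPT12,GS17}.

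\paragraph{CSP-based ideals.}
A constraint language $\Gm$ is a set of relations on a finite domain $D$. Every instance $\cP$ of $\CSP(\Gm)$ gives rise to the vanishing ideal $\I(\cP)$ of its solution set $\Sol(\cP)$. Following Mastrolilli \cite{Mas19}, Bulatov and Rafiey \cite{BR22} studied the Ideal Membership Problem for these ideals, and used their algorithms to construct theta bodies for several classes of languages. They left open when the resulting relaxations are exact. Call $\Gm$ $(1,k)$-\Sos\ if all its ideals are.

\begin{problem}[\cite{BR22}]\label{prob:main}
Determine the constraint languages that are $(1,1)$-\Sos, and those that are $(1,k)$-\Sos\ for some constant $k$.
\end{problem}

They also asked about the power of theta bodies for \textsc{Strict CSPs}, where all constraints must be satisfied and each variable pays a cost that depends on its value.

\paragraph{Convex relaxations of valued CSPs.}
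Strict CSPs are valued CSPs whose cost functions are unary; arbitrary valued CSPs reduce to this case \cite{CCJKPZ17}. Thapper and \v Zivn\'y characterized the valued languages that are solved by a bounded level of the Sherali--Adams hierarchy \cite{TZ17} and of the Lasserre hierarchy \cite{TZ18}. In both cases the answer is the bounded width condition. These relaxations are built from the constraints of an instance, and they fail on unsatisfiable systems of linear equations. A theta body is built from the whole ideal, which already records every fact about feasibility, so the question here is different.

The closest earlier result is due to Kolmogorov, Krokhin and Rol\'inek \cite{KKR17}. If a language has a cyclic fractional polymorphism, they show that the basic linear program becomes exact once all values that occur in no solution are removed. This linear program has a probability distribution for each constraint. For a finite language it therefore gives exactness of a theta body whose level depends on the arity of the constraints. It says nothing about languages without a cyclic fractional polymorphism.

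\subsubsection*{Our contribution}

\paragraph{The dichotomy.}
A \emph{valued language} is a pair $\cL=(\Gm,\cG)$, where $\cG$ is a finite set of cost functions $D\to\zQ$. The objectives of an instance are the nonnegative combinations of these functions applied to its variables. The \emph{theta rank} of the instance is the least $k\ge1$ such that, for every objective $c$, the function $c-\min c$ is a sum of squares of polynomials of degree at most $k$ in the indicator variables $[x_i=a]$, modulo $\I(\cP)$. Section~\ref{sec:prelim} gives the remaining definitions.

\begin{theorem}\label{thm:main}
Let $\cL=(\Gm,\cG)$ be a valued language over a finite domain, with $\Gm$ finite or infinite. Exactly one of the following holds.
\begin{itemize}
\item[(1)] Every satisfiable instance has theta rank $1$. Every objective has the same minimum on $\Sol(\cP)$ as on the Hall polytope of $\cP$, which has $O(n^2)$ facets and depends only on the binary projections of $\Sol(\cP)$.
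\item[(2)] There is $\varepsilon>0$ such that, for all large $n$, among the instances with at most $n$ variables and $n$ constraints there is one of theta rank at least $\varepsilon n$, and one with no semidefinite formulation of size less than $2^{\varepsilon n^{1/13}}$.
\end{itemize}
If $\cL$ has a cyclic fractional polymorphism, then (1) holds.
\end{theorem}

Thus there are no intermediate theta ranks, and a semidefinite formulation of polynomial size can always be replaced by one explicit linear program. A pair $(a,b)$ is missing from the projection onto $x_i,x_j$ exactly when the monomial $[x_i=a][x_j=b]$ lies in $\I(\cP)$. So in case (1) optimization reduces to $O(n^2)$ ideal membership queries of degree two, whatever the arity or the representation of the constraints. The boundary in Theorem~\ref{thm:main} is not the boundary between polynomial time and NP-hardness; see Example~\ref{exa:hard}.

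\paragraph{Lov\'asz's question for constraint languages.}
Now let $D\subseteq\zQ^d$, so that $\Sol(\cP)\subseteq\zR^{dn}$, and allow all linear objectives. Let $\delta(D)$ be the least $\delta\ge1$ such that every function on $D$ is a polynomial of degree at most $\delta$. For the domain $\{0,\dots,t-1\}$ of \cite{BR22}, with $t\ge2$, we have $\delta(D)=t-1$. For the indicator encoding, in which $D$ consists of unit vectors, $\delta(D)=1$. A \emph{balanced cyclic fractional polymorphism} of $\Gm$ is a random cyclic polymorphism $f$ of some fixed arity $m\geq2$ such that
\[
\E\, f(a_1,\dots,a_m)=\frac{a_1+\dots+a_m}{m}\qquad\text{for all }a_1,\dots,a_m\in D .
\]

\begin{theorem}\label{thm:lovasz}
For a constraint language $\Gm$ over a finite set $D\subseteq\zQ^d$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Gm$ has a balanced cyclic fractional polymorphism.
\item[(b)] $\Gm$ is $(1,\delta(D))$-\Sos.
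\item[(c)] $\Gm$ is $(1,k)$-\Sos\ for some $k$.
\item[(d)] The ideals of instances with $n$ variables are $(1,o(n))$-\Sos.
\item[(e)] The polytopes $\conv(\Sol(\cP))$ have linear lifts of size $O(n^2)$.
\item[(f)] These polytopes have semidefinite lifts of size $2^{n^{o(1)}}$.
\end{itemize}
\end{theorem}

Together with Corollary~\ref{cor:one}, which lists the $(1,1)$-\Sos\ languages over $\{0,\dots,t-1\}$, this solves Problem~\ref{prob:main}. The computational complexity of linear optimization over a finite $\Gm$ was already classified in \cite{TZ17,KKR17}. Theorem~\ref{thm:lovasz} determines the geometry on the two sides of that classification.

\paragraph{Polymorphisms.}
The proof attaches to each instance a new valued language, its \emph{kernel language}, whose domain is the solution set. It is a one-sorted version of the block-finite languages of \cite{KKR17}. Its relations are reflexive, and we use this in two ways.

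First, if a kernel language has no cyclic fractional polymorphism, then reflexivity forces its hardness to show up in the costs. This gives case (2). Second, if it has one, then its core has a majority polymorphism (Proposition~\ref{prop:majority}). This explains why pairs of variables suffice, even for languages with no near-unanimity polymorphism. A majority operation was previously obtained for tractable conservative valued languages \cite{TZ17}. Our argument builds relations of large arity from a ternary one, an idea familiar from Zhuk's treatment of centers \cite{Zhuk20}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Instances, objectives and lifts}

An instance $\cP$ of $\cL=(\Gm,\cG)$ has variables $x_1,\dots,x_n$ and finitely many constraints from $\Gm$. All instances are assumed satisfiable. An \emph{objective} is a function $c(x)=\sum_ic_i(x_i)$, where each $c_i$ is a nonnegative rational combination of functions from $\cG$. We write $\min c$ for its minimum on $\Sol(\cP)$ and call $c-\min c$ its \emph{slack}. The ideal $\I(\cP)$ is the vanishing ideal of $\Sol(\cP)$, so an identity modulo $\I(\cP)$ is an identity of functions on $\Sol(\cP)$.

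The \emph{cost vector} of a solution $x$ is $(g(x_i))_{i,g}$. A \emph{semidefinite formulation of size $r$} for $\cP$ is a linear image of an affine section of the cone of $r\times r$ positive semidefinite matrices that contains all cost vectors, and on which every objective has minimum $\min c$. By the factorization theorem, such a formulation yields a positive semidefinite factorization of size at most $r+1$ of the matrix with entries $c(x)-\min c$; see \cite{GPT13,FGPRT15}.

A \emph{parity function} on $\{0,1\}^N$ is the sum modulo $2$ of a constant and two or three distinct variables. We use two lower bounds.

\begin{theorem}[\cite{Gri01,Sch08}]\label{thm:xor}
There is $\alpha>0$ such that for all large $N$ there are $m=O(N)$ parity functions $h_1,\dots,h_m$ with no common zero, and a linear functional $\Lambda$ on the real functions on $\{0,1\}^N$, such that $\Lambda(1)=1$, $\Lambda(h_j)=0$ for all $j$, and $\Lambda(p^2)\ge0$ whenever $\deg p\le\alpha N$.
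\end{theorem}

\begin{theorem}[\cite{LRS15}]\label{thm:lrs}
The slack matrix of the cut polytope of $K_N$ has positive semidefinite rank $2^{\Omega(N^{2/13})}$.
\end{theorem}

\subsection{The Hall polytope}

Let $R=\Sol(\cP)$, and let $R_i$ and $R_{ij}$ be its projections onto one and two variables. For $S\subseteq R_i$ put $N_{ij}(S)=\{b\mid (a,b)\in R_{ij}\text{ for some }a\in S\}$.

\begin{definition}
The \emph{Hall polytope} of $\cP$ consists of the tuples $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_i$ is a probability distribution on $R_i$ and
\[
\mu_i(S)\le\mu_j(N_{ij}(S))\qquad\text{for all $i\ne j$ and $S\subseteq R_i$.}
\]
An objective $c$ is extended to it by $c(\mu)=\sum_i\E_{a\sim\mu_i}c_i(a)$.
\end{definition}

By the max-flow min-cut theorem, the inequalities for $i,j$ say that $\mu_i$ and $\mu_j$ are the marginals of a distribution on $R_{ij}$. Every solution, viewed as a tuple of point masses, lies in the Hall polytope.

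\subsection{Fractional polymorphisms}

An operation $f:D^m\to D$ is a \emph{polymorphism} of $\Gm$ if, applied coordinatewise, it preserves every relation of $\Gm$. It is \emph{idempotent} if $f(x,\dots,x)=x$, and \emph{cyclic} if $m\ge2$ and $f(x_1,\dots,x_m)=f(x_2,\dots,x_m,x_1)$. A \emph{majority} operation satisfies $t(y,x,x)=t(x,y,x)=t(x,x,y)=x$. A \emph{clone} is a set of operations that contains the projections and is closed under composition.

A \emph{fractional polymorphism} of $\cL$ is a distribution $\omega$ on the $m$-ary polymorphisms of $\Gm$ such that
\begin{equation}\label{eq:fpol}
\E_{f\sim\omega}\,g(f(a_1,\dots,a_m))\le\frac1m\sum_{i=1}^m g(a_i)
\end{equation}
for all $g\in\cG$ and $a_1,\dots,a_m\in D$. It is \emph{cyclic} if every operation in its support is. The following is the special case of the exactness theorem of \cite{KKR17} in which no value has to be removed.

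\begin{theorem}[\cite{KKR17}]\label{thm:kkr}
Let $\cL$ be a finite valued language with a cyclic fractional polymorphism. Let $\cP$ be an instance in which each variable takes each value of $D$ in some solution. Let $\mu_1,\dots,\mu_n$ be distributions on $D$, and suppose that the relation of each constraint carries a distribution whose marginals are the $\mu_i$ of its variables. Then $\min c\le\sum_i\E_{a\sim\mu_i}c_i(a)$ for every objective $c$.
\end{theorem}

\begin{theorem}[\cite{BK12,BJ01}]\label{thm:cyclic}
Let $\cC$ be a clone of idempotent operations on a finite set $D$ that contains no cyclic operation. Then there are a $\cC$-invariant set $B\subseteq D$ and a surjection $\pi:B\to\{0,1\}$ with the following property: for every $f\in\cC$ there is an index $i$ such that $\pi(f(b_1,\dots,b_m))=\pi(b_i)$ for all $b_1,\dots,b_m\in B$.
\end{theorem}

\section{Expanding the constraint language}

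The first two subsections adapt standard tools for valued CSPs \cite{KO15,TZ17}. We include proofs of the forms that we need.

\subsection{Expressible functions}

Given an instance, an objective $c$ and a list of $r$ variables, define $h:D^r\to\zQ\cup\{\infty\}$ by letting $h(a)$ be the least slack of a solution that takes the values $a$ on this list, and $\infty$ if there is none. Such functions are called \emph{expressible}.

Let $\cC=\cC(\cL)$ be the set of operations that occur in the support of some fractional polymorphism, and let $\cC_m$ be its $m$-ary part. It contains the projections, because the uniform distribution on them satisfies \eqref{eq:fpol}. \emph{Invariant} will mean invariant under $\cC$.

\begin{lemma}\label{lem:support}
\begin{itemize}
\item[(1)] For each $m$ there is a fractional polymorphism with support $\cC_m$. There are also an instance $\cP_m$ with variable set $D^m$ and an objective $c^{(m)}$ whose optimal solutions are exactly the members of $\cC_m$.
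\item[(2)] An operation lies in $\cC$ if and only if it preserves the set of optimal solutions for every instance and every objective. In particular, $\cC$ is a clone.
\item[(3)] Every nonempty invariant relation is the zero set of an expressible function.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For the first claim, average finitely many fractional polymorphisms. For the second, regard $m$-ary operations as assignments to the variables $D^m$. Being a polymorphism is a conjunction of constraints from $\Gm$, and finitely many of them suffice since there are finitely many operations. Let $\cP_m$ be the resulting instance.

Let $v(f)$ be the cost vector of a solution $f$, and let $p$ be the average of the cost vectors of the projections. A distribution $\omega$ satisfies \eqref{eq:fpol} exactly when $\sum_f\omega(f)v(f)\le p$ coordinatewise. Let $K$ be the convex hull of the vectors $v(f)$ plus the nonnegative orthant, and let $F$ be the smallest face of $K$ containing $p$.

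If $\omega$ is a fractional polymorphism, then $v(f)\in F$ for every $f$ in its support. Conversely, suppose $v(f)\in F$. As $p$ is in the relative interior of $F$, we can write $p=\eta\, v(f)+(1-\eta)q$ with $\eta>0$ and $q\in K$. This gives a fractional polymorphism with $f$ in its support. Finally, $F$ is the set of minimizers on $K$ of a nonnegative rational functional, which we take as $c^{(m)}$.

(2) Apply a fractional polymorphism to optimal solutions. By \eqref{eq:fpol} the expected cost of the result is at most the optimum, so every operation in the support produces an optimal solution. Conversely, if an $m$-ary $f$ preserves the optimal solutions of $(\cP_m,c^{(m)})$, then applying it to the projections shows $f\in\cC_m$.

(3) An invariant relation $\{r_1,\dots,r_m\}$ equals $\{f(r_1,\dots,r_m)\mid f\in\cC_m\}$. This is the projection of the set of optimal solutions of $\cP_m$ onto a list of its variables.
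\end{proof}

\begin{lemma}\label{lem:convex}
The set on which an expressible function is finite is invariant. Let $R$ be a nonempty invariant relation, and let $h$ be a nonnegative combination of expressible functions of its coordinates, each finite on $R$. Then \eqref{eq:fpol} holds for $h$ on $R$, for every fractional polymorphism, and the set of minimizers of $h$ on $R$ is invariant.
\end{lemma}

\begin{proof}
For an expressible function, extend each argument to a solution of least slack and apply the fractional polymorphism to these solutions. This proves finiteness and \eqref{eq:fpol}. The inequality is preserved by nonnegative combinations. Applied to minimizers, it shows that every operation in the support produces a minimizer.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $\cC$ contains a cyclic operation, then $\cL$ has a cyclic fractional polymorphism.
\end{lemma}

\begin{proof}
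Let $m$ be the arity of that operation, and let $\omega$ be a fractional polymorphism with support $\cC_m$. For an $m$-ary $f$, let $f^0,\dots,f^{m-1}$ be obtained from $f$ by the successive cyclic shifts of its arguments. Draw $f_0,h_0,h_1,\dots$ independently from $\omega$ and put
\[
f_{s+1}=h_s(f_s^0,\dots,f_s^{m-1}).
\]
By induction, the distribution of each $f_s$ satisfies \eqref{eq:fpol}. If $h_s$ or $f_s$ is cyclic, so is $f_{s+1}$. Hence the probability that $f_s$ is cyclic tends to $1$, and any limit point of these distributions is a cyclic fractional polymorphism.
\end{proof}

\subsection{Cores and constant relations}

The following property is the source of all our lower bounds.

\begin{definition}\label{def:parity}
The language $\cL$ \emph{simulates parity} if, for every list $h_1,\dots,h_m$ of parity functions on $\{0,1\}^N$, there are an instance $\cP$ with $O(N+m)$ variables and constraints and a map $s:\{0,1\}^N\to\Sol(\cP)$ such that
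\begin{itemize}
\item[(i)] each coordinate of $s(z)$ depends on at most three bits of $z$;
\item[(ii)] for every nonnegative rational combination $w=\sum_jw_jh_j$ there is an objective $c$ with
\[
c(s(z))-\min c=w(z)-\min w\qquad\text{for all }z\in\{0,1\}^N.
\]
\end{itemize}
\end{definition}

Choose a unary $e\in\cC$ whose image $U$ is as small as possible. Replacing $e$ by a power, we may assume that $e$ is the identity on $U$. The \emph{core} $\cL_U$ is obtained by restricting all relations and cost functions to $U$. Let $\cL_U^*$ be the core with the constant relations $\{a\}$, $a\in U$, added.

\begin{lemma}\label{lem:core}
\begin{itemize}
\item[(1)] The unary operations in $\cC(\cL_U)$ form a group of permutations of $U$.
\item[(2)] $\cL$ has a cyclic fractional polymorphism if and only if $\cL_U$ has one.
\item[(3)] If $\cL_U^*$ simulates parity, then so does $\cL$.
\end{itemize}
\end{lemma}

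\begin{proof}
The map $e$ preserves optimal solutions. So an objective has the same minimum over $\cL$ and over $\cL_U$, and the optimal solutions over $\cL_U$ are the optimal solutions over $\cL$ with values in $U$. By Lemma~\ref{lem:support}(2), it follows that $f(e(x_1),\dots,e(x_m))\in\cC(\cL)$ for $f\in\cC(\cL_U)$, and that $(e\circ f)|_U\in\cC(\cL_U)$ for $f\in\cC(\cL)$. Now (1) follows from the minimality of $U$, and (2) follows from Lemma~\ref{lem:cyclic}.

(3) By equality of the minima, it suffices to pass from $\cL_U^*$ to $\cL_U$. Given an instance $\cP$ of $\cL_U^*$, add a copy of the instance $\cP_1$ of $\cL_U$. Replace each constraint $x=a$ by identifying $x$ with the variable $a$ of $\cP_1$. Every solution of $\cP$ extends to the new instance by the identity map on $\cP_1$.

Given an objective $c$, consider $c+Kc^{(1)}$. For large $K$, an optimal solution restricts on $\cP_1$ to a member $\sigma$ of the group in (1). Applying $\sigma^{-1}$ gives an optimal solution that is the identity on $\cP_1$, and so extends a solution of $\cP$. Hence the slack of every solution of $\cP$ is unchanged. Only a constant number of variables and constraints were added.
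\end{proof}

\subsection{The kernel language of an instance}

Call a valued language \emph{reflexive} if its relations are binary and reflexive. Every constant assignment then solves every instance. The core of a reflexive language is reflexive.

\begin{definition}
Let $\cP$ be an instance of $\cL$ with $n$ variables. Its \emph{kernel language} $\cL[\cP]$ has domain $R=\Sol(\cP)$. Its relations are
\[
\theta_i=\{(r,r')\in R^2\mid r_i=r'_i\},\qquad i=1,\dots,n,
\]
and its cost functions are $r\mapsto g(r_i)$, for $g\in\cG$ and $i=1,\dots,n$.
\end{definition}

\begin{lemma}\label{lem:kernel}
The language $\cL[\cP]$ is reflexive. If $\cL$ has a cyclic fractional polymorphism, so does $\cL[\cP]$. If $\cL[\cP]$ simulates parity, so does $\cL$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let the operations act on $R$ coordinatewise. For the third, take an instance of $\cL[\cP]$ and replace each variable by a copy of $\cP$. For each constraint $\theta_i$, identify the $i$-th variables of the two copies involved. The solutions of the two instances correspond bijectively, and objectives translate to objectives. As $\cP$ is fixed, the size grows by a constant factor.
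\end{proof}

\section{A necessary condition for exactness}

\begin{proposition}\label{prop:lower}
If $\cL$ simulates parity, then it satisfies Theorem~\ref{thm:main}(2).
\end{proposition}

\begin{proof}
Apply Definition~\ref{def:parity} to the functions of Theorem~\ref{thm:xor}, with $w=\sum_jh_j$. The instance has size $O(N)$, and $\min w\ge1$. Suppose that its theta rank is $k$, and substitute $s(z)$ into a certificate for $c-\min c$. Each indicator variable becomes a function of at most three bits. Hence $w-\min w$ is a sum of squares of polynomials of degree at most $3k$ on $\{0,1\}^N$. Since $\Lambda(w-\min w)<0$, we get $3k>\alpha N$.

Next take the functions $z_i\oplus z_j$ and $1\oplus z_i\oplus z_j$, for all $i<j$. The instance has size $O(N^2)$. Up to an additive constant, every rational linear function on the cut polytope is a nonnegative combination of these functions. By (ii), the matrix $c(x)-\min c$ therefore contains the slack matrix of the cut polytope, and Theorem~\ref{thm:lrs} applies.
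\end{proof}

Without a cyclic fractional polymorphism, Boolean relations can be encoded in sets of optimal solutions. To obtain lower bounds we also need the costs to distinguish the two Boolean values. Call $\cL$ \emph{separating} if, for all distinct $a,b\in U$, some unary function $g$ expressible in $\cL_U^*$ is finite at $a$ and $b$ and satisfies $g(a)\ne g(b)$.

\begin{proposition}\label{prop:hard}
A separating language with no cyclic fractional polymorphism simulates parity.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:core}(3), it suffices to show that $\cL_U^*$ simulates parity, and we work in that language. A cyclic fractional polymorphism of $\cL_U^*$ would be one of $\cL_U$. So by Lemmas~\ref{lem:core}(2) and~\ref{lem:cyclic}, the idempotent clone $\cC(\cL_U^*)$ has no cyclic operation. Take $B$ and $\pi$ as in Theorem~\ref{thm:cyclic}, with $B$ minimal under inclusion. Then no proper invariant subset of $B$ meets both classes of $\pi$.

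Choose one element in each class, and an expressible $g$ that is finite at both and distinguishes them. By Lemma~\ref{lem:convex} and minimality, $g$ is finite on all of $B$. Its minimizers on $B$ form a proper invariant subset, and therefore lie in a single class, say $\pi^{-1}(0)$. Let $b_0$ and $b_1$ minimize $g$ on the two classes. Then $\Delta=g(b_1)-g(b_0)>0$.

The preimage under $\pi$ of any Boolean relation is invariant. By Lemma~\ref{lem:support}(3), the preimage of the graph of a parity function is the zero set of an expressible function. Fix an instance and an objective expressing this function for each of the four types of parity function, and also for $g$.

Given $h_1,\dots,h_m$, introduce variables $y_1,\dots,y_N$ and $y'_1,\dots,y'_m$. For each $j$, attach a fresh copy of the instance for $h_j$, with the appropriate $y_i$ as inputs and $y_j'$ as output. Also attach a fresh copy of the instance for $g$ to $y'_j$. Denote the objectives of these two copies by $p_j$ and $q_j$.

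Define $s(z)$ by $y_i=b_{z_i}$ and $y'_j=b_{h_j(z)}$, extended to each copy by a fixed rule that minimizes its objective. This gives (i). For (ii), put
\[
c=K\sum_jp_j+\frac1\Delta\sum_jw_jq_j .
\]
Then $c(s(z))=C+w(z)$ for a constant $C$. For large $K$, an optimal solution minimizes every $p_j$. It then has $\pi(y'_j)=h_j(z)$ for all $j$ and some $z$, so $g(y'_j)\ge g(b_{h_j(z)})$. Its cost is therefore at least $C+w(z)$. Hence $\min c=C+\min w$.
\end{proof}

\begin{lemma}\label{lem:separating}
Every reflexive language is separating.
\end{lemma}

\begin{proof}
Let $G$ be the group from Lemma~\ref{lem:core}(1), and let $a,b\in U$ be distinct. The orbit $\{(\sigma a,\sigma b)\mid\sigma\in G\}$ is invariant under $\cC(\cL_U)$. Indeed, for $f\in\cC(\cL_U)$ and $\sigma_1,\dots,\sigma_m\in G$, the unary operation $f(\sigma_1,\dots,\sigma_m)$ again lies in $G$.

Let $h$ be expressible in $\cL_U$ with this orbit as its zero set. Then $h(a,b)=0$. The pair $(a,a)$ is not in the orbit, so $h(a,a)>0$. On the other hand $h(a,a)<\infty$, because the constant assignment $a$ solves the instance that expresses $h$. The function $x\mapsto h(a,x)$ is expressible in $\cL_U^*$ and is as required.
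\end{proof}

\section{A sufficient condition for exactness}

\subsection{Reflexive cores are rigid}

\begin{lemma}\label{lem:rigid}
Let $\cL$ be reflexive with a cyclic fractional polymorphism. Then every $\{a\}$, $a\in U$, is the zero set of a function $g_a$ that is expressible in $\cL_U$ and finite on all of $U$.
\end{lemma}

\begin{proof}
Let $\sigma\in\cC(\cL_U)$ be unary. All its powers are optimal solutions of the instance $\cP_1$ of $\cL_U$. A uniformly random power gives distributions $\mu_a$ for the variables $a\in U$, and consistent distributions for the constraints, with expected cost $\min c^{(1)}$.

The distribution $\mu_a$ is uniform on the $\sigma$-orbit of $a$, so $\mu_a=\mu_{\sigma(a)}$. We may therefore add equality constraints between the variables $a$ and $\sigma(a)$, and still have consistent distributions. Adding equality to $\cL_U$ preserves reflexivity and all fractional polymorphisms. By Theorem~\ref{thm:kkr}, $\cP_1$ has an optimal solution $f$ with $f\circ\sigma=f$. This $f$ lies in $\cC(\cL_U)$ and so is a permutation. Hence $\sigma$ is the identity.

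It follows that all operations of $\cC(\cL_U)$ are idempotent, so $\{a\}$ is invariant. Lemma~\ref{lem:support}(3) provides $g_a$. It is finite because every constant assignment is a solution.
\end{proof}

\subsection{A majority polymorphism}

\begin{proposition}\label{prop:majority}
Let $\cL$ be a valued language over $U$ with a cyclic fractional polymorphism. Suppose that every $\{a\}$ is the zero set of an expressible function $g_a:U\to\zQ$. Then $\cC(\cL)$ contains a majority operation.
\end{proposition}

\begin{proof}
The clone $\cC$ is idempotent by Lemma~\ref{lem:convex}. Let $B=U^{|U|^2}$, and choose $\ba,\bb\in B$ so that the pairs $(a_i,b_i)$ run through $U^2$. The function $g(\bu)=\sum_ig_{a_i}(u_i)$ vanishes at $\ba$ and is positive elsewhere on $B$. Consider the invariant relation
\[
T=\{(t(\bb,\ba,\ba),\,t(\ba,\bb,\ba),\,t(\ba,\ba,\bb))\mid t\in\cC_3\}\subseteq B^3 .
\]
It contains $(\bb,\ba,\ba)$ and $(\ba,\bb,\ba)$, and it is closed under exchanging its last two entries. We must show that $(\ba,\ba,\ba)\in T$. Suppose not.

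\smallskip\noindent\emph{Step 1: an edge of the lower convex hull.}
Let $T_0=\{(\bu,\bv)\mid(\bu,\bv,\ba)\in T\}$, which is invariant by idempotence. Put
\[
\gamma=\min\{g(\bu)\mid(\bu,\ba)\in T_0\},\qquad
\lambda=\min\Big\{\frac{g(\bv)}{\gamma-g(\bu)}\;\Big|\;(\bu,\bv)\in T_0,\ g(\bu)<\gamma\Big\}.
\]
The first set is nonempty because $(\bb,\ba)\in T_0$, and $\gamma>0$ by our supposition. The second set is then nonempty because $(\ba,\bb)\in T_0$. Also $\lambda>0$, since $g(\bv)=0$ forces $\bv=\ba$ and hence $g(\bu)\ge\gamma$. Let the two minima be attained at $(\bu_0,\ba)$ and $(\bu_1,\bv_1)$, respectively. Note that $\bv_1\ne\ba$.

By the choice of $\lambda$, we have $\lambda g(\bu)+g(\bv)\ge\lambda\gamma$ on $T_0$. Let $E\subseteq T_0$ be the set where equality holds. It contains $(\bu_0,\ba)$ and $(\bu_1,\bv_1)$, and it is invariant by Lemma~\ref{lem:convex}.

\smallskip\noindent\emph{Step 2: a Horn clause.}
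Define the invariant relation
\[
H=\{(\bw,\bv,\bv')\mid(\bu,\bw)\in E\text{ and }(\bu,\bv,\bv')\in T\text{ for some }\bu\}.
\]
Taking $\bu=\bu_0$, and then $\bu=\bu_1$ together with the symmetry of $T$, gives
\begin{equation}\label{eq:horn1}
(\ba,\ba,\ba),\quad(\bv_1,\bv_1,\ba),\quad(\bv_1,\ba,\bv_1)\ \in H .
\end{equation}
If $(\bw,\ba,\ba)\in H$, then its witness $\bu$ has $g(\bu)\ge\gamma$, so $g(\bw)=\lambda(\gamma-g(\bu))\le0$. Thus
\begin{equation}\label{eq:horn2}
(\bw,\ba,\ba)\in H\ \Longrightarrow\ \bw=\ba .
\end{equation}

For $p\ge1$, let $H_p$ consist of the tuples $(\bz_1,\dots,\bz_p)$ for which there are $\bw_0=\bv_1,\ \bw_1,\dots,\bw_{p-1},\ \bw_p=\ba$ with $(\bw_{j-1},\bz_j,\bw_j)\in H$ for all $j$. This relation is invariant by idempotence. By \eqref{eq:horn1}, it contains each tuple that has $\bv_1$ in one position $j$ and $\ba$ elsewhere: take $\bw_i=\bv_1$ for $i<j$ and $\bw_i=\ba$ for $i\ge j$. By \eqref{eq:horn2}, applied from right to left, it does not contain $(\ba,\dots,\ba)$.

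\smallskip\noindent\emph{Step 3: averaging.}
Let $\omega$ be a cyclic fractional polymorphism, of arity $m$. Set $\omega_1=\omega$. To sample from $\omega_r$, split $m^r$ arguments into $m$ consecutive blocks $X_1,\dots,X_m$, draw $f'\sim\omega$ and $f''\sim\omega_{r-1}$ independently, and return $f'(f''(X_1),\dots,f''(X_m))$. Then $\omega_r$ is a fractional polymorphism of arity $p=m^r$. By induction, for every $f$ in its support the value $f(x,\dots,x,y,x,\dots,x)$ does not depend on the position of $y$.

Apply such an $f$ to the $p$ tuples found in Step~2. The result is the constant tuple with entry $f(\bv_1,\ba,\dots,\ba)$. It lies in $H_p$, so this entry is not $\ba$. Let $\eta>0$ be the least positive value of $g$ on $B$. Lemma~\ref{lem:convex} gives
\[
\eta\le\E_{f\sim\omega_r}\,g(f(\bv_1,\ba,\dots,\ba))\le\frac{g(\bv_1)}{p},
\]
which is false for large $r$.
\end{proof}

\subsection{Exactness of the Hall polytope}

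\begin{proposition}\label{prop:hall}
If $\cL[\cP]$ has a cyclic fractional polymorphism, then $\min c\le c(\mu)$ for every objective $c$ of $\cP$ and every $\mu$ in its Hall polytope.
\end{proposition}

\begin{proof}
Let $R=\Sol(\cP)$. For $i\ne j$, the relational product
\[
\theta_i\circ\theta_j=\{(r,r')\in R^2\mid (r_i,r'_j)\in R_{ij}\}
\]
is reflexive and is preserved by all polymorphisms of $\cL[\cP]$. Adding these relations to $\cL[\cP]$ therefore does not change its fractional polymorphisms. Consider the instance with variables $u^1,\dots,u^n$ ranging over $R$, constraints $(u^i,u^j)\in\theta_i\circ\theta_j$ for $i<j$, and objective $\sum_ic_i(u^i_i)$.

For each $i$ and $a\in R_i$, fix a tuple of $R$ whose $i$-th coordinate is $a$. Using these tuples, lift each $\mu_i$ to a distribution on $R$. A distribution on $R_{ij}$ with marginals $\mu_i,\mu_j$ lifts in the same way to one on $\theta_i\circ\theta_j$. By Theorem~\ref{thm:kkr}, an optimal solution $(u^1,\dots,u^n)$ has cost at most $c(\mu)$.

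Let $e:R\to U$ be the map defining the core of $\cL[\cP]$. It preserves optimal solutions, so we may assume that all $u^i$ lie in $U$. Put
\[
S_i=\{r\in U\mid r_i=u^i_i\}.
\]
Any two of these sets intersect. Indeed, some $r\in R$ has $(r,u^i)\in\theta_i$ and $(r,u^j)\in\theta_j$. Since $e$ preserves these relations and fixes $u^i$ and $u^j$, we get $e(r)\in S_i\cap S_j$.

By Lemmas~\ref{lem:core}(2) and~\ref{lem:rigid} and Proposition~\ref{prop:majority}, there is a majority operation $t$ on $U$ that preserves the restriction of each $\theta_i$. We show by induction on $|J|$ that $\bigcap_{i\in J}S_i\ne\emptyset$ for all nonempty $J\subseteq\{1,\dots,n\}$. If $|J|\ge3$, pick distinct $j_1,j_2,j_3\in J$, and for each $l$ pick $r^l$ in all the sets $S_i$ with $i\in J\setminus\{j_l\}$. For each $i\in J$, at least two of the $r^l$ are $\theta_i$-related to $u^i$. Hence so is $t(r^1,r^2,r^3)$.

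We obtain $r\in R$ with $r_i=u^i_i$ for all $i$. It satisfies $c(r)\le c(\mu)$.
\end{proof}

\section{Theta bodies for CSP-based ideals}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some kernel language $\cL[\cP]$ has no cyclic fractional polymorphism. It is separating by Lemma~\ref{lem:separating}, so it simulates parity by Proposition~\ref{prop:hard}. By Lemma~\ref{lem:kernel} so does $\cL$, and Proposition~\ref{prop:lower} gives (2).

Otherwise every kernel language has a cyclic fractional polymorphism. By Lemma~\ref{lem:kernel}, this is the case whenever $\cL$ has one. By Proposition~\ref{prop:hall}, the affine function $c(\mu)-\min c$ is nonnegative on the Hall polytope, for every instance and objective. Apply Farkas' lemma and evaluate at point masses. On $\Sol(\cP)$ this writes $c-\min c$ as a nonnegative combination of the functions
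\begin{equation}\label{eq:idem}
1,\qquad [x_i=a],\qquad [x_j\in N_{ij}(S)]-[x_i\in S].
\end{equation}
Each of them has degree at most one in the indicator variables. Each takes only the values $0$ and $1$ on $\Sol(\cP)$, and so equals its own square modulo $\I(\cP)$. This gives (1). The two cases clearly exclude each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lovasz}]
Let $\cG$ consist of the $d$ coordinate functions on $D$ and their negatives. The objectives are now all rational linear functions, and \eqref{eq:fpol} says that $\omega$ is balanced.

Assume (a), so that Theorem~\ref{thm:main}(1) holds. The map $\mu\mapsto(\E_{a\sim\mu_i}a)_i$ sends the Hall polytope onto $\conv(\Sol(\cP))$, because every rational linear function has the same minimum on the image and on $\conv(\Sol(\cP))$. This is (e). It also shows that the Farkas argument above applies to every real affine function that is nonnegative on $\Sol(\cP)$. The functions \eqref{eq:idem} are polynomials of degree at most $\delta(D)$ in the coordinates, which proves (b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) and (e)$\Rightarrow$(f) are immediate.

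Assume that (a) fails. Any two elements of $D$ differ in some coordinate, so $\cL$ is separating. By Propositions~\ref{prop:hard} and~\ref{prop:lower}, Theorem~\ref{thm:main}(2) holds. A polynomial of degree $k$ in the coordinates has degree at most $k$ in the indicator variables, so (d) fails. A semidefinite lift of $\conv(\Sol(\cP))$ gives a semidefinite formulation of the same size, so (f) fails.
\end{proof}

\subsection{Applications and examples}

\paragraph{The $(1,1)$-\Sos\ languages.}
\begin{corollary}\label{cor:one}
Let $\Gm$ be a language over $\{0,\dots,t-1\}$, where $t\ge2$. If $\Gm$ is $(1,k)$-\Sos, then $k\ge t/2$. In particular, only Boolean languages can be $(1,1)$-\Sos. A Boolean language is $(1,k)$-\Sos\ for some $k$ if and only if it is $(1,1)$-\Sos, and this happens exactly when it is preserved by both $\min$ and $\max$, or by both the majority operation and $x\oplus y\oplus z$.
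\end{corollary}

\begin{proof}
Take the instance with one variable and no constraints. If $x=\sum_jp_j(x)^2$ on the domain, with $\deg p_j\le k$, then $\sum_jp_j^2-x$ is a nonzero polynomial of degree at most $2k$ with $t$ roots. So $k\ge t/2$.

Let $t=2$, so that $\delta(D)=1$. Choosing $\min$ or $\max$ with probability $1/2$ each is balanced and cyclic. So is choosing majority with probability $2/3$ and $x\oplus y\oplus z$ with probability $1/3$.

Conversely, assume Theorem~\ref{thm:lovasz}(a). Adding primitive positive definable relations does not change the polymorphisms, so we may assume that $\Gm$ contains them all. Then $\Gm$ contains neither $x\vee y$ nor $\neg x\vee\neg y$. Indeed, on a triangle of such constraints the point $(\frac12,\frac12,\frac12)$ comes from the Hall polytope but is not in the convex hull of the solutions. Consequently $\Gm$ does not contain both $x\le y$ and $x\ne y$.

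If it omits $x\neq y$, all its binary relations are preserved by $\min$ and $\max$. If it omits $x\le y$, they are all preserved by majority and $x\oplus y\oplus z$. Finally, every relation $R$ of $\Gm$ is determined by its binary projections: a Boolean tuple consistent with them gives a point of the Hall polytope, so it lies in $\conv(R)$ and hence in $R$.
\end{proof}

\paragraph{Min-Cost $H$-Coloring.}
For a digraph $H$, encode each homomorphism $G\to H$ by its indicator vector. Theorem~\ref{thm:lovasz} and its proof give the following alternative, which holds equally for any constraint language in the indicator encoding.

\begin{corollary}
For every digraph $H$, either the convex hull of the homomorphisms $G\to H$ is always the Hall polytope, and is therefore 2-level, or these polytopes require theta bodies of level $\Omega(n)$ and semidefinite lifts of size $2^{\Omega(n^{1/13})}$.
\end{corollary}

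\paragraph{Two examples.}
The first shows that the convex hull can be determined by pairs of variables when the solution set is not. The second shows that case (1) extends beyond the tractable valued CSPs.

\begin{example}
Let $D=\{0,1,2\}$, and let $\Gm$ consist of $\{1\}$ and the relations $D^r\setminus\{(1,\dots,1)\}$ for all $r\ge1$. This language has no near-unanimity polymorphism. Choose $\tau\in[0,1)$ uniformly and put $f(1,1)=1$. For all other pairs, let $f(a,b)=2$ if $(a+b)/4>\tau$, and $f(a,b)=0$ otherwise. This is a balanced cyclic fractional polymorphism, so $\Gm$ is $(1,2)$-\Sos.
\end{example}

\begin{example}\label{exa:hard}
Let $\Gm_0$ be any language over a set $A$, and let $D=A\times\{0,1\}$. Let $\Gm$ impose the relations of $\Gm_0$ on the first components and the relation $\le$ on the second. Let $\cG$ consist of the second component and its negative. Every solution set is a product $S\times L$, where $L$ is a lattice. Returning a fixed element of $S$ in the first factor, and the meet or the join with equal probability in the second, is a cyclic fractional polymorphism of the kernel language. So case (1) holds, even if $\CSP(\Gm_0)$ is NP-hard.
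\end{example}

\section{Conclusion and future work}

The results above settle when theta bodies of CSP-based ideals are exact. They do not address approximation. Case (2) contains problems with a constant integrality gap, such as \textsc{Vertex Cover}, and we do not classify those languages.

For linear objectives the criterion is the existence of a single fractional polymorphism. For an arbitrary set $\cG$ it is a condition on all kernel languages. A failure is witnessed by one finite instance, but we have not bounded the size of that instance, so we leave the decidability of the general criterion open.

Finally, computing the binary projections may be NP-hard, as in Example~\ref{exa:hard}. It can be done in polynomial time whenever $\CSP(\Gm)$ with constant relations is tractable, and then case (1) gives an efficient algorithm for the optimum.

\end{document}
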